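\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\dfn}[1]{{\bfseries\itshape #1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EED}{\mathbf{EED}}
\newcommand{\CEED}{\mathbf{CEED}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Xct}{\mathbf{Xct}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\im}{\mathrm{im}}

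\title{The exact completion of a doctrine in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maietti and Rosolini showed that the category of partial equivalence
relations of an elementary existential doctrine is the free exact
category on that doctrine. Their argument passes through three
intermediate 2-categories, with a separate theorem for each passage. We
give a short proof which assumes only the soundness of regular logic
and the first properties of regular categories. The universal property
of the exact completion of a regular category, which their proof uses,
becomes a consequence.
\end{abstract}

\section{Introduction}

Exact categories are those in which equivalence relations have
well-behaved quotients, and there are several ways to generate one
freely from poorer data, see \citep{FS,CV}. Logic is another source of
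exact categories. The construction of a topos from a tripos in
\citep{HJP} takes partial equivalence relations as objects and
functional relations as arrows, and it makes sense as soon as
conjunction and existential quantification are available.

\citet{MR} brought the two together. They proved that the category
$\cT_P$ obtained in this way from an elementary existential doctrine
$P$ is the free exact category on $P$: see Theorem~3.3 and
Corollary~3.4 there, in the numbering of the arXiv version of December
2012. Their proof follows the chain of 2-categories
\[
\EED\longrightarrow\CEED\longrightarrow\mathbf{LFS}
\longrightarrow\Reg\longrightarrow\Xct .
\]
It adds comprehensions, passes to a category with a stable
factorization system by \citep{HJ}, reflects that into regular
categories by \citep{Kelly}, and then into exact categories by
\citep{FS}. The composite must finally be identified with $\cT_P$. The
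shortest later route we know, recalled in \citep{MT}, takes the regular
completion of \citep{MPR}, itself a composite, and then applies the
theorem of Freyd and Scedrov. Related decompositions are studied in
\citep{Pasquali,DP}.

The proof below has no intermediate completion and quotes no universal
property. It rests on two observations. First, the objects of $\cT_P$
include a \emph{table} for each predicate, and an arrow into the table
is a tuple of arrows satisfying the predicate. This one lemma supplies
products, pullbacks, images and subobjects. Since a table is given by a
formula, it also shows that a morphism of doctrines induces a regular
functor. Second, an arrow of $\cT_P$ is itself a predicate, and the
subobject it defines fits in a pullback square which presents that
arrow. A single equation read off this square gives both the components
and the naturality of the extension of an arbitrary 2-arrow.

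The ingredients are classical, and our contribution is to reduce the
whole theorem to them. Computing limits and subobjects of $\cT_P$ in
the internal logic goes back to \citep{HJP}, see also
\citep{vO,FreyThesis}. The closest earlier work is \citep{Pitts}, which
contains the analogous universal property for first order
hyperdoctrines; the presentation of objects as subquotients of constant
objects is also due to Pitts. Tables and the calculus of maps come from
\citep{FS}, and \citet{MR} point out that $\cT_P$ consists of the maps
in a split allegory. We borrow that notation, but use no theorem about
allegories. Extending a natural transformation by descent along covers
is the usual method for exact completions, as in \citep{CV}.

\section{Doctrines and their relations}

Doctrines were introduced by \citet{Lawvere} as an algebraic form of
predicate logic. We use the definitions of \citep{MR}.

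An \dfn{elementary existential doctrine} is a functor
$P\colon\cC^{\mathrm{op}}\to\mathbf{InfSL}$, from a category with
products to inf-semilattices, with the following properties.
Reindexing along each projection has a left adjoint $\exists$, subject
to the Beck--Chevalley and Frobenius conditions. For each $A$ there is
$\delta_A$ in $P(A\times A)$ such that reindexing along the diagonals
$A\to A\times A$ and $B\times A\to B\times A\times A$ has a left
adjoint, given by weakening followed by conjunction with $\delta_A$. We
write $P_t$ for reindexing along $t$.

These doctrines form a 2-category $\EED$. A 1-arrow
$(F,b)\colon P\to R$ consists of a product-preserving functor $F$
between the bases and a natural family $b_A\colon P(A)\to R(FA)$
preserving finite meets, $\delta$ and $\exists$. We suppress the
isomorphisms $F(A\times B)\cong FA\times FB$. A 2-arrow
$(F,b)\Rightarrow(G,c)$ is a natural transformation
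$\theta\colon F\to G$ with $b_A(\alpha)\le R_{\theta_A}(c_A(\alpha))$
for all $\alpha$ in $P(A)$.

A category with limits is \dfn{regular} if every arrow factors as a
regular epi followed by a mono and regular epis are stable under
pullback. It is \dfn{exact} if, in addition, every equivalence relation
is a kernel pair. A functor is \dfn{regular} if it preserves limits and
regular epis. With all natural transformations as 2-arrows, this gives
2-categories $\Reg$ and $\Xct$.

\begin{remark}
``Products'' and ``limits'' mean finite ones. In \citep{MR} the base of
a doctrine is only required to have binary products. Our proofs cover
that case too: read ``non-empty finite'' throughout, for exact
categories and functors as well as for doctrines. The two readings
cannot be mixed, since the category $\cT_P$ defined below is empty when
$\cC$ is.
\end{remark}

We take for granted three elementary facts, see
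\citep[Chapter~4]{Jacobs} and \citep[A1.3, D1.2]{Elephant}.
\begin{description}
\item[(L1)] A formula built with $\top,\wedge,=,\exists$ from the
arrows of $\cC$ and the elements of the fibres of $P$ denotes an element
of the fibre over its context. The usual rules for these connectives
are sound when $\vdash$ is read as $\le$.
\item[(L2)] A 1-arrow $(F,b)$ takes the value of a formula to the value
of the same formula with $F$ and $b$ applied to its symbols. Hence it
preserves valid sequents.
\item[(L3)] The subobjects in a regular category $\cX$ form an
elementary existential doctrine $\Sub_\cX$, and a regular functor $H$
induces a 1-arrow $\Sub_H$. In this doctrine $tx=t'x$ denotes the
equalizer of $t,t'$ and $\exists x.\,tx=y$ denotes the image of $t$. So
$t$ is monic if and only if $tx=tx'\vdash x=x'$, and a regular epi if
and only if $\top\vdash\exists x.\,tx=y$. Equivalence relations are
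characterized by the usual three sequents.
\end{description}

\begin{lemma}\label{sub}
For regular categories $\cY$ and $\cX$, the assignment $H\mapsto\Sub_H$
is an isomorphism $\Reg(\cY,\cX)\cong\EED(\Sub_\cY,\Sub_\cX)$.
\end{lemma}

\begin{proof}
Let $(H,c)$ be a 1-arrow. By (L2) and (L3), $H$ preserves monos and
regular epis. A subobject $m$ is the value of $\exists x.\,mx=y$, so
$c(m)=Hm$. Applied to the subobject $tx=t'x$, this shows that $H$
preserves equalizers. Thus $H$ is regular and $(H,c)=\Sub_H$. Any
natural transformation between regular functors is a 2-arrow, by its
naturality at monos.
\end{proof}

From now on $P$ is a fixed elementary existential doctrine on $\cC$.

\begin{definition}\label{tp}
An \dfn{object} of $\cT_P$ is a pair $X=(A,\rho)$ with $\rho$ in
$P(A\times A)$ symmetric and transitive. We write $x\sim x'$ for
$\rho(x,x')$, and $\vec x\sim\vec x'$ for
$\bigwedge_i x_i\sim x_i'$. A \dfn{predicate} on objects
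$X_i=(A_i,\rho_i)$, $i=1,\dots,n$, where $n\ge1$, is an element $\alpha$
of $P(A_1\times\dots\times A_n)$ such that
\[
\alpha(\vec x)\vdash\vec x\sim\vec x,
\qquad
\alpha(\vec x)\wedge\vec x\sim\vec x'\vdash\alpha(\vec x').
\]
A predicate on $X,Y$ is a \dfn{relation} from $X$ to $Y$. An
\dfn{arrow} $f\colon X\to Y$ of $\cT_P$ is a relation which is
single-valued and total:
\[
f(x,y)\wedge f(x,y')\vdash y\sim y',
\qquad
x\sim x\vdash\exists y.\,f(x,y).
\]
Relations compose by $(sr)(x,z)=\exists y.\,r(x,y)\wedge s(y,z)$, and
$1_X=\rho$.
\end{definition}

This is Definition~2.2 of \citep{MR}, written in the internal logic. By
(L1), composition of relations is associative and monotone, has the
$1_X$ as units, and is reversed by the converse $r^\circ(y,x)=r(x,y)$.
The two conditions on an arrow say
\[
ff^\circ\le1_Y,\qquad 1_X\le f^\circ f,
\]
so arrows compose and $\cT_P$ is a category. Call an arrow $f$
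\dfn{onto} if $y\sim y\vdash\exists x.\,f(x,y)$, that is, if
$ff^\circ=1_Y$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $f\le g$ are parallel arrows of $\cT_P$, then $f=g$.
\item Let $X=(A,\rho)$, and let $t\colon B\to A$ in $\cC$ satisfy
$x\sim x\vdash\exists w.\,tw=x$. Then $X$ is isomorphic to
$t^*X=(B,\;tw\sim tw')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $g\le gf^\circ f\le gg^\circ f\le f$.

(ii) The relation $f(w,x)=(tw\sim x)$ satisfies $f^\circ f=1_{t^*X}$
and, by the hypothesis on $t$, also $ff^\circ=1_X$. So $f$ and $f^\circ$
are mutually inverse arrows.
\end{proof}

\section{The left biadjoint}

The \dfn{table} of a predicate $\alpha$ on $X_1,\dots,X_n$ is the object
$\Tab(\alpha)$ with \dfn{legs} $p_i\colon\Tab(\alpha)\to X_i$ given by
\[
\Tab(\alpha)=\bigl(A_1\times\dots\times A_n,\;
  \alpha(\vec x)\wedge\vec x\sim\vec x'\bigr),
\qquad
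p_i(\vec x,y)=\bigl(\alpha(\vec x)\wedge x_i\sim y\bigr).
\]
Any choice of the product in $\cC$ will do. That these are an object
and arrows is immediate from the two conditions on $\alpha$. In the
other direction, the \dfn{image} of a family of arrows
$f_i\colon Z\to X_i$ is the predicate
\[
\im(\vec f\,)(\vec x)=\exists z.\,\textstyle\bigwedge_i f_i(z,x_i).
\]
Note that $\im(\vec p\,)=\alpha$, and that $\im(u,v)=vu^\circ$ for a
family of two arrows.

\begin{lemma}\label{table}
A family $f_i\colon Z\to X_i$ factors through the legs of
$\Tab(\alpha)$ if and only if $\im(\vec f\,)\le\alpha$. The
factorization is unique, and it is onto when $\im(\vec f\,)=\alpha$.
\end{lemma}

\begin{proof}
Put $h(z,\vec x)=\bigwedge_i f_i(z,x_i)$, so that
$\im(\vec f\,)=\exists z.\,h$. If $\im(\vec f\,)\le\alpha$, then $h$ is a
relation from $Z$ to $\Tab(\alpha)$. It is single-valued and total
because each $f_i$ is, and it is onto when $\im(\vec f\,)=\alpha$. Since
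$h(z,\vec x)\wedge x_i\sim y\vdash f_i(z,y)$, we have $p_ih\le f_i$,
hence $p_ih=f_i$ by \ref{basic}(i).

Conversely, let $k$ be an arrow with $p_ik=f_i$ for all $i$. From
$k(z,\vec x)$ we get $\alpha(\vec x)$, hence $p_i(\vec x,x_i)$, hence
$f_i(z,x_i)$. So $k\le h$. Given $h(z,\vec x)$, totality provides
$\vec x'$ with $k(z,\vec x')$. Then $\alpha(\vec x')$ and
$h(z,\vec x')$, so $\vec x'\sim\vec x$, and so $k(z,\vec x)$. Therefore
$k=h$, and $\im(\vec f\,)=\exists z.\,k\le\alpha$.
\end{proof}

\begin{prop}\label{exact}
The category $\cT_P$ is exact, and its regular epis are the onto arrows.
Taking tables is an order isomorphism from the predicates on
$X_1,\dots,X_n$ to the subobjects of $X_1\times\dots\times X_n$.
\end{prop}

\begin{proof}
\emph{Limits.} By \ref{table}, the table of the largest relation
$x\sim x\wedge y\sim y$ is a product of $X$ and $Y$. For arrows
$f\colon X\to Z$, $g\colon Y\to Z$, $u\colon W\to X$, $v\colon W\to Y$ we
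have
\begin{equation}\label{commute}
fu=gv\quad\Longleftrightarrow\quad vu^\circ\le g^\circ f.
\end{equation}
Indeed, the left side gives
$vu^\circ\le g^\circ gvu^\circ=g^\circ fuu^\circ\le g^\circ f$. The right
side gives $gv\le gvu^\circ u\le gg^\circ fu\le fu$, and \ref{basic}(i)
applies. So the table of $g^\circ f$ is a pullback of $f$ and $g$. If
$\cC$ has a terminal object $1$, even a weak one, then $(1,\top)$ is
terminal: the largest relation from $X$ to it is an arrow, and the only
one by \ref{basic}(i).

\emph{Onto arrows are regular epis.} Let $e$ be onto, and let $g$
coequalize its kernel pair, the table of $e^\circ e$. Then
$e^\circ e\le g^\circ g$ by \eqref{commute}. The relation $k=ge^\circ$ is
an arrow, because
\[
kk^\circ=ge^\circ eg^\circ\le gg^\circ gg^\circ\le1,
\qquad
k^\circ k=eg^\circ ge^\circ\ge ee^\circ=1.
\]
From $ke=ge^\circ e\ge g$ we get $ke=g$. Any $k'$ with $k'e=g$ satisfies
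$k'=k'ee^\circ=k$.

\emph{Images and subobjects.} By \ref{table}, every family $\vec f$
factors as an onto arrow $h$ followed by the jointly monic legs of
$\Tab(\im(\vec f\,))$. For a single arrow $f\colon Z\to X$ this is a
regular epi followed by a mono. If $f$ is a regular epi, that mono is
invertible, so $\im(1_X)\le\im(f)$ and $f$ is onto. If $\vec f$ is
jointly monic, then $h$ is a monic regular epi, hence invertible. So
every subobject of $X_1\times\dots\times X_n$ is a table, and
$\Tab(\alpha)\le\Tab(\beta)$ if and only if $\alpha\le\beta$, by
\ref{table}.

\emph{Stability.} Let $f\colon X\to Z$ be an arrow and $g\colon Y\to Z$
be onto. Given $x\sim x$, there is $z$ with $f(x,z)$, and then $y$ with
$g(y,z)$. So the first leg of $\Tab(g^\circ f)$ is onto.

\emph{Equivalence relations.} An equivalence relation on $X=(A,\rho)$
can be taken to be the table $(p_1,p_2)$ of a relation
$r=p_2p_1^\circ$. Let $(u,v)$ be the pullback of $p_2$ and $p_1$, so that
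$vu^\circ=p_1^\circ p_2$. The pairs $(1_X,1_X)$, $(p_2,p_1)$ and
$(p_1u,p_2v)$ factor through $(p_1,p_2)$. Their images are $1_X$,
$r^\circ$ and $rr$, so these are all below $r$. Hence $r=r^\circ=rr$, the
pair $(A,r)$ is an object, and $r$ is an arrow $X\to(A,r)$. Its kernel
pair is the table of $r^\circ r=r$.
\end{proof}

Define $D\colon\cC\to\cT_P$ by $DA=(A,\delta_A)$ and
$(Dt)(x,y)=(tx=y)$. Every $\alpha$ in $P(A)$ is a predicate on $DA$. We
denote its table by
\[
m_\alpha\colon[\alpha]\rightarrowtail DA,
\qquad [\alpha]=(A,\;\alpha(x)\wedge x=x'),
\]
and write $d_A(\alpha)$ for this subobject.

\begin{prop}\label{unit}
The pair $\eta_P=(D,d)$ is a 1-arrow $P\to\Sub_{\cT_P}$, and each $d_A$
is an isomorphism. If $P=\Sub_\cX$ with $\cX$ exact, then $D$ is an
equivalence.
\end{prop}

\begin{proof}
The functor $D$ preserves products: $D(A\times B)$, with the images
under $D$ of the projections, is the table of the largest relation from
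$DA$ to $DB$, and $D1=(1,\top)$ when $1$ exists. By \ref{exact} each
$d_A$ is an order isomorphism. Take $t\colon A\to B$, $\beta$ in $P(B)$
and $f\colon Z\to DA$. By \ref{table}, $Dt\circ f$ factors through
$m_\beta$ if and only if $f(z,x)\vdash\beta(tx)$, that is, if and only
if $f$ factors through $m_{P_t\beta}$. So $d$ is natural. A natural
order isomorphism preserves meets and left adjoints to reindexing, hence
$\exists$ and $\delta$.

Now let $P=\Sub_\cX$. An arrow $DA\to DB$ is a subobject
$\langle u,v\rangle$ of $A\times B$ in which $u$ is monic, by
single-valuedness, and a regular epi, by totality. It is therefore the
graph of exactly one arrow, $vu^{-1}$, and $D$ is full and faithful.
Given $X=(A,\rho)$, let $m\colon U\rightarrowtail A$ be the subobject
$x\sim x$. Then $mw\sim mw'$ is an equivalence relation on $U$, hence the
kernel pair of a regular epi $q\colon U\to Q$. Two uses of
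\ref{basic}(ii) give $X\cong m^*X=q^*DQ\cong DQ$.
\end{proof}

We come to the square mentioned in the Introduction. For $X=(A,\rho)$
put $X_0=[x\sim x]$, a subobject of $DA$. Then $\rho$ is an onto arrow
$e_X\colon X_0\to X$. An arrow $f$ from $X$ to $Y=(B,\sigma)$ is an
element of $P(A\times B)$, so it defines a subobject $[f]$ of
$D(A\times B)$. The projections restrict to arrows $f_1$ and $f_2$ as in
\begin{equation}\label{square}
\vcenter{\xymatrix{
{[f]}\ar[rr]^{f_2}\ar[d]_{f_1}&&Y_0\ar[d]^{e_Y}\\
X_0\ar[r]_{e_X}&X\ar[r]_{f}&Y.}}
\end{equation}
By inspection, $([f],f_1,f_2)$ is the table of $f$ regarded as a
relation from $X_0$ to $Y_0$. Since $e_Y^\circ fe_X=\sigma f\rho=f$, the
square is a pullback. In particular $f_1$ is a regular epi, and for
$f=1_X$ the pair $(f_1,f_2)$ is the kernel pair of $e_X$.

\begin{theorem}\label{main}
Let $P$ be an elementary existential doctrine and $\cX$ an exact
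category. The functor
\[
\Xct(\cT_P,\cX)\longrightarrow\EED(P,\Sub_\cX),
\qquad H\longmapsto\Sub_H\circ\eta_P,
\]
is full, faithful and essentially surjective.
\end{theorem}

\begin{proof}
\emph{Essentially surjective.} Write $S=\Sub_\cX$ and let
$(F,b)\colon P\to S$ be a 1-arrow. By (L2),
\[
G(A,\rho)=(FA,b\rho),\qquad Gf=bf
\]
defines a functor $G\colon\cT_P\to\cT_S$. The limits and the regular
epis in \ref{exact}, as well as $D$ and $[\alpha]$, are described by the
same formulas and sequents in every doctrine. So, again by (L2), $G$ is
regular and $\Sub_G\circ\eta_P=\eta_S\circ(F,b)$. By \ref{unit} and
\ref{sub}, $\eta_S=\Sub_D$ for the equivalence $D\colon\cX\to\cT_S$. If
$E$ is a quasi-inverse of it, then $EG$ is regular and
\[
\Sub_{EG}\circ\eta_P=\Sub_{ED}\circ(F,b)\cong(F,b).
\]

\emph{Full and faithful.} Let $H,K\colon\cT_P\to\cX$ be regular and let
$\theta\colon\Sub_H\circ\eta_P\Rightarrow\Sub_K\circ\eta_P$ be a 2-arrow.
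This means that $\theta\colon HD\to KD$ is natural and that, for each
$\alpha$ in $P(A)$, the component $\theta_A$ restricts along the monos
$Hm_\alpha$ and $Km_\alpha$ to an arrow
$\theta_{[\alpha]}\colon H[\alpha]\to K[\alpha]$. We must show that there
is exactly one natural $\tau\colon H\to K$ with $\tau D=\theta$.

Naturality at $m_\alpha$ forces $\tau_{[\alpha]}=\theta_{[\alpha]}$.
Naturality at $e_X$ then forces
\begin{equation}\label{deftau}
\tau_X\circ He_X=s_X,\qquad\text{where }s_X=Ke_X\circ\theta_{X_0}.
\end{equation}
As $He_X$ is epic, there is at most one $\tau$.

For existence, take any $f\colon X\to Y$. The naturality squares of
$\theta$ at the two projections restrict to
$\theta_{X_0}\circ Hf_1=Kf_1\circ\theta_{[f]}$ and
$\theta_{Y_0}\circ Hf_2=Kf_2\circ\theta_{[f]}$. So \eqref{square} gives
\begin{equation}\label{key}
Kf\circ s_X\circ Hf_1
=K(fe_Xf_1)\circ\theta_{[f]}
=K(e_Yf_2)\circ\theta_{[f]}
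=s_Y\circ Hf_2.
\end{equation}
For $f=1_X$, this says that $s_X$ coequalizes the kernel pair of the
regular epi $He_X$. Hence \eqref{deftau} defines an arrow $\tau_X$. For
arbitrary $f$, equation \eqref{key} now reads
\[
Kf\circ\tau_X\circ H(e_Xf_1)
=\tau_Y\circ H(e_Yf_2)
=\tau_Y\circ Hf\circ H(e_Xf_1).
\]
Since $He_X$ and $Hf_1$ are epic, $\tau$ is natural. Finally, for $X=DA$
we have $X_0=X$ and $e_X=1_X$, so $\tau_{DA}=\theta_A$.
\end{proof}

The theorem says that each $\eta_P$ is a biuniversal arrow, which is
Corollary~3.4 of \citep{MR}:

\begin{cor}
The 2-functor $\Sub\colon\Xct\to\EED$ has a left biadjoint, with value
$\cT_P$ and unit $\eta_P$ at $P$.
\end{cor}

\section{Comparing the two completions}

Theorem~3.3 of \citep{MR} is stated for doctrines with full
comprehensions, and for the full subcategory $\cE_P$ of $\cT_P$ on the
objects whose relation is reflexive. We now deduce it in that form.

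Recall that a \dfn{comprehension} of $\alpha$ in $P(A)$ is an arrow
$c\colon U\to A$ with $P_c(\alpha)=\top$ through which every arrow with
that property factors uniquely. The doctrine has \dfn{full
comprehensions} if every $\alpha$ has a comprehension, and
$\alpha\le\beta$ whenever the comprehension of $\alpha$ factors through
that of $\beta$. Such doctrines, which include all doctrines of
subobjects, span a full sub-2-category $\CEED$ of $\EED$.

\begin{prop}\label{refl}
If $P$ has full comprehensions, every object of $\cT_P$ is isomorphic to
an object of $\cE_P$.
\end{prop}

\begin{proof}
Given $X$, let $c$ be the comprehension of $x\sim x$, so that $c^*X$ is
in $\cE_P$. Put $\beta(x)=\exists w.\,cw=x$. Since $P_c(\beta)=\top$, the
arrow $c$ factors through the comprehension of $\beta$. Fullness gives
$x\sim x\vdash\beta(x)$, and $X\cong c^*X$ by \ref{basic}(ii).
\end{proof}

So the inclusion $J\colon\cE_P\to\cT_P$ is an equivalence, and $\cE_P$ is
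exact. The functor $D$ takes values in $\cE_P$ and $J$ is bijective on
subobjects. Hence $\eta_P=\Sub_J\circ\eta'_P$ for a unique 1-arrow
$\eta'_P\colon P\to\Sub_{\cE_P}$, the one written $(D,\mathrm{id}_P)$ in
\citep{MR}.

\begin{theorem}\label{ceed}
If $P$ has full comprehensions and $\cX$ is exact, then
\[
-\circ\eta'_P\colon
\CEED(\Sub_{\cE_P},\Sub_\cX)\longrightarrow\CEED(P,\Sub_\cX)
\]
is full, faithful and essentially surjective.
\end{theorem}

\begin{proof}
By \ref{sub} the domain is $\Xct(\cE_P,\cX)$. Preceded by the equivalence
$-\circ J\colon\Xct(\cT_P,\cX)\to\Xct(\cE_P,\cX)$, the functor becomes
that of \ref{main}.
\end{proof}

\begin{remark}
One may prefer to require that the 1-arrows of $\CEED$ preserve
comprehensions. The statement of \ref{ceed} then presupposes that
$\eta'_P$ does, and in that case neither hom-category changes. Indeed,
every $\Sub_H$ preserves comprehensions, since a subobject is its own
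comprehension, and by \ref{ceed} every 1-arrow $P\to\Sub_\cX$ of $\EED$
is isomorphic to some $\Sub_H\circ\eta'_P$.

The uniqueness in the definition of a comprehension was not used. So
\ref{refl} holds for weak full comprehensions, as noted in \citep{MR},
and so does \ref{ceed} with $\EED$ in place of $\CEED$.
\end{remark}

\begin{exm}
Let $\cY$ be a regular category and $P=\Sub_\cY$. By \ref{sub} and
\ref{ceed}, restriction along $D\colon\cY\to\cE_P$ is an equivalence
$\Xct(\cE_P,\cX)\simeq\Reg(\cY,\cX)$ for every exact $\cX$. This recovers
the universal property of the exact completion
$\cY_{\mathrm{ex/reg}}$ of \citep{FS}.
\end{exm}

\end{document}
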